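\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sst}{\mathrm{ss}}
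\newcommand{\upe}{\mathrm{e}}
\newcommand{\heart}{\mathbin{\heartsuit}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\Msd}[2]{\calM^{\sd,\sst}_{#1}(#2)}
\newcommand{\invsd}[2]{[\Msd{#1}{#2}]_{\mathrm{inv}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\title{Homological invariants of self-dual quivers\\via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bu constructed homology classes counting self-dual representations of a
self-dual quiver without oriented cycles. He proved that they obey a
wall-crossing formula, and that they equal the fundamental classes of
the moduli stacks for the dimension vectors that he calls tame.

We give a short proof of this theorem. The invariants are read off from
a factorization in a free associative algebra, and one constant-term
functional compares them with fundamental classes. Tameness is not
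needed, so the argument also proves Bu's conjecture for these quivers.
\end{abstract}

\tableofcontents

\section{Introduction}

A moduli space of semistable representations of a quiver without
oriented cycles is smooth and proper when semistability coincides with
stability. Gross--Joyce--Tanaka~\cite{GJT} extended the resulting
fundamental classes to all dimension vectors and stability conditions.
Their classes obey a wall-crossing formula, written using a Lie bracket
that comes from Joyce's vertex algebra. Joyce~\cite{Joyce} did the same
for many other abelian categories.

Bu~\cite[Conjecture~6.4]{BuII} proposed a version of this theory for
orthogonal and symplectic groups. For a self-dual quiver, it concerns
the stacks $\calM^\sd_\theta$ of self-dual representations, and an
action $\heart$ of Joyce's Lie algebra on their homology. His main
theorem~\cite[Theorem~7.9]{BuII} says that there are unique classes
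\[
    \invsd{\theta}{\tau} \in H_* (\calM^\sd_\theta; \bbQ)
\]
that satisfy a wall-crossing formula in the stability condition $\tau$,
and equal the fundamental classes when $\theta$ is \emph{tame}.

The difficult part is the comparison with fundamental classes. Bu
constructs maps of twisted modules from morphisms of quivers and shows
that they respect the invariants. He then treats trees by motivic
wall-crossing, dimension vectors with entries $0$ and $1$ by deleting
edges, and tame classes by Martin's abelianization
theorem~\cite{Martin}. We know of no other proof.

\medskip

Our proof uses none of these steps and treats all dimension vectors at
once. It works whenever semistability coincides with stability, as Bu
hoped in \cite[Remark~7.10]{BuII}. It has three parts.

\begin{itemize}
    \item
    In the free algebra on the vertices, one explicit series $Z$
    factors as $h_\tau h_\tau^\vee$ for every $\tau$. The invariants
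    are encoded by $h_\tau^{-1} h_\mu$, for a fixed stability condition
    $\mu$. Wall-crossing is the identity
    $h_{\tilde\tau}^{-1} h_\mu =
    (h_{\tilde\tau}^{-1} h_\tau) (h_\tau^{-1} h_\mu)$.
    \item
    A word in the free algebra prescribes a way of expanding the
    integrand in Weyl's formula, and hence a constant term. By the
    residue theorem, commutators of words produce Joyce's bracket, and
    antisymmetrization under duality produces $\heart$.
    \item
    Twisting the integrand by a high power of the polarization does not
    change the constant term attached to $h_\tau^{-1} h_\mu$, but it
    kills that of $h_\tau^{-1} h_\mu - h_\mu$. What remains is an Euler
    characteristic on the moduli stack, which Riemann--Roch computes.
\end{itemize}

From~\cite{BuI,BuII} we take only definitions. From~\cite{GJT} we take
Joyce's Lie algebra and the formulae defining his invariants, but not
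their relation to fundamental classes. The other inputs are the three
classical theorems in \S\ref{sect-background}.

\medskip

Several ideas come from earlier work. Starting from an increasing
stability condition $\mu$, and the resulting uniqueness argument, are
from \cite{GJT,BuII}. Wall-crossing by factorization is due to
Reineke~\cite{Reineke} and Kontsevich--Soibelman~\cite{KS}, and in the
self-dual case to Young~\cite{Young}. The square root in $h_\tau$ is
from Bu~\cite{BuI}.

The closest work in method is that of Karpov--Moreira~\cite{KM} on
abelian categories. They define an associative product on $K$-homology
whose commutator extends Liu's bracket~\cite{Liu}, deduce wall-crossing
from non-abelian localization, and reach Joyce's classes using framings
and Riemann--Roch. They remark that an extension to non-linear moduli
problems should answer Bu's questions. Our functional is an elementary
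self-dual counterpart of their product. Pairing words with Laurent
polynomials by ordered contour integrals is familiar from shuffle
algebras~\cite{NSS}. Residue formulae for intersection numbers on
quotients go back to Jeffrey--Kirwan~\cite{JK}, and removing unstable
contributions by a large twist is a standard device, used for instance
by Teleman--Woodward~\cite{TW}.

\medskip

After the background in \S\ref{sect-background}, we give the definitions
and state the result, Theorem~\ref{thm-main}, in \S\ref{sect-quiver}.
Its proof occupies \S\ref{sect-proof}.

\subsection*{Conventions}

\begin{itemize}
    \item
    Stacks are over $\bbC$, and (co)homology has rational coefficients.
    \item
    The phrase `for $m \gg 0$' means for all positive multiples $m$ of
    some positive integer.
\end{itemize}

\section{Background material}
\label{sect-background}

We state the classical results that we need.

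\begin{situation}
\label{sit-git}
Let $G$ be a connected reductive group with maximal torus $T$ and Weyl
group $W$. Let $V$ be a representation whose weights are all positive on
some cocharacter of $T$. For $x \in \operatorname{Lie} T$ and $t \in T$,
put
\begin{equation}
    \label{eq-omega}
    \omega (x) = \frac{\prod_\gamma \gamma (x)}{\prod_w w (x)} \, ,
    \qquad
    \Omega (t) = \frac{\prod_\gamma (1 - t^{-\gamma})}
        {\prod_w (1 - t^{-w})} \, ,
\end{equation}
where $\gamma$ runs over the roots of $G$, and $w$ over the weights of
$V$ with multiplicity. A \emph{virtual character} is a $W$-invariant
Laurent polynomial on $T$ with rational coefficients, or equivalently, a
rational combination of representations of $G$. Dimensions and Euler
characteristics are extended to these by linearity.
\end{situation}

\begin{theorem}[Weyl]
\label{thm-weyl}
Let $F$ be a virtual character. The average of $F \Omega$ over a coset
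of the compact torus in $T$ on which $|t^w| > 1$ for all $w$ equals
$|W| \cdot \dim (\bbC [V] \otimes F)^G$.
\end{theorem}

This is the integration formula, applied to each graded piece of
$\bbC [V] \otimes F$.

\begin{theorem}[Hilbert--Mumford, Serre]
\label{thm-git}
Let $L \colon G \to \bbC^*$ be a character. Let $V^\sst$ be the set of
$v \in V$ such that $\langle L, \lambda \rangle \geq 0$ for every
cocharacter $\lambda$ of $G$ for which $\lim_{z \to 0} \lambda (z) v$
exists. Suppose that these inequalities are strict whenever
$v \in V^\sst$ and $\lambda$ is non-trivial. Then
$\calX = [V^\sst / G]$ is a smooth proper Deligne--Mumford stack,
possibly empty, and every virtual character $F$ satisfies
\[
    \dim (\bbC [V] \otimes F L^m)^G = \chi (\calX, F L^m)
    \qquad \text{for } m \gg 0 .
\]
\end{theorem}

Indeed, by the numerical criterion~\cite[\S2]{King}, all semistable
points are stable with finite stabilizer. So $\calX$ has the projective
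coarse space $q \colon \calX \to \operatorname{Proj} R$, where
$R = \bigoplus_{m \geq 0} (\bbC [V] \otimes L^m)^G$ and $R_0 = \bbC$.
For a representation $F$, the $R$-module
$\bigoplus_{m \geq 0} (\bbC [V] \otimes F L^m)^G$ is finitely generated,
with associated sheaf $q_* F$. As $q_*$ is exact, the formula is Serre's
theorem on Hilbert functions.

\begin{theorem}[Kawasaki, To\"en]
\label{thm-rr}
In Theorem~\ref{thm-git}, suppose that $F$ vanishes to order greater
than $\dim \calX$ at every $s \in T \setminus \{1\}$ that fixes a point
of $V^\sst$. Then
\[
    \chi (\calX, F) =
    \int_{\calX} F (\upe^x) \operatorname{td} (\calX) .
\]
\end{theorem}

Here invariant power series in $x$ are read as characteristic classes.
The Riemann--Roch formula of \cite{Kawasaki,Toen} has one term for each
conjugacy class with fixed points, and such a class contains some
$s \in T$. Its term is an integral over $[(V^\sst)^s / Z_G (s)]$ of a
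multiple of $F (s \upe^x)$. For $s = 1$ this is the displayed integral,
and for $s \neq 1$ it vanishes for degree reasons. See
Edidin~\cite[\S4]{Edidin}, who also explains that classes supported at
$s = 1$ satisfy the uncorrected formula.

\section{Self-dual quivers}
\label{sect-quiver}

\subsection{Moduli stacks and stability}

We follow \cite[\S7.1]{BuII}. The notions originate with
Derksen--Weyman~\cite{DW} and Young~\cite{Young}.

\begin{definition}
A \emph{self-dual quiver} is a finite quiver $Q$, with vertex set $Q_0$,
together with an arrow-reversing involution $(-)^\vee$ and signs
$u_i, v_a$ on vertices and arrows. The signs satisfy
$u_i = u_{i^\vee}$, and $v_a v_{a^\vee} = u_i u_j$ for
$a \colon i \to j$. A \emph{self-dual representation} is a
representation $E = \bigoplus_i E_i$ with perfect $u_i$-symmetric
pairings $E_i \times E_{i^\vee} \to \bbC$, under which the maps of $a$
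and $a^\vee$ are adjoint up to the sign $v_a$.

Let $e_i$ be the basis vectors of $\bbZ^{Q_0}$, and put
$C (Q) = \bbN^{Q_0} \setminus \{0\}$ and
$\bar\alpha = \alpha + \alpha^\vee$. Let $C^\sd (Q)$ be the set of
dimension vectors of self-dual representations, including $0$. A class
$\rho \in C^\sd (Q)$ is \emph{primitive} if it is a sum of
$|\rho| \geq 0$ distinct $e_i$ with $i = i^\vee$.

Representations and self-dual representations have moduli stacks
\[
    \calM_\alpha = [V_\alpha / G_\alpha], \qquad
    \calM^\sd_\theta = [V^\sd_\theta / G^\sd_\theta] .
\]
Here $V_\alpha = \bigoplus_{i \to j}
\operatorname{Hom} (\bbC^{\alpha_i}, \bbC^{\alpha_j})$ and
$G_\alpha = \prod_i \mathrm{GL} (\alpha_i)$, while
$V^\sd_\theta \subset V_\theta$ is a linear subspace. The group
$G^\sd_\theta$ has a factor $\mathrm{GL} (\theta_i)$ for each pair
$\{ i, i^\vee \}$ of distinct vertices, and a factor
$\mathrm{O} (\theta_i)$ or $\mathrm{Sp} (\theta_i)$ for each
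$i = i^\vee$. Write $d_\theta = \dim \calM^\sd_\theta$.
\end{definition}

\begin{definition}
Fix a totally ordered set with an order-reversing involution
$c \mapsto -c$ having a fixed point $0$. A \emph{self-dual stability
condition} is a map $\tau$ from $C (Q)$ to such a set, with
$\tau (\alpha^\vee) = -\tau (\alpha)$, such that $\tau (\alpha + \beta)$
lies strictly between $\tau (\alpha)$ and $\tau (\beta)$ unless all
three are equal. We call $\tau (\alpha)$ the \emph{slope} of $\alpha$.

A self-dual representation is \emph{semistable} if all its non-zero
isotropic subrepresentations have slope $\leq 0$, and \emph{stable} if
they have slope $< 0$. The semistable ones form an open substack
$\iota \colon \Msd{\theta}{\tau} \hookrightarrow \calM^\sd_\theta$.
\end{definition}

\begin{notation}
\label{ntn-mu}
From now on, $Q$ has no oriented cycles. Choose an injection
$\nu \colon Q_0 \to \bbZ$ that increases along arrows, and put
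$\mu (i) = \nu (i) - \nu (i^\vee)$. Then $\mu$ strictly increases along
arrows, and $\mu (i) = 0$ exactly when $i = i^\vee$. We also write $\mu$
for the self-dual stability condition
$\alpha \mapsto \sum_i \mu (i) \alpha_i / \sum_i \alpha_i$.

The central cocharacter acting on $E_i$ with weight $\mu (i)$ is
positive on all weights of $V_\alpha$ and $V^\sd_\theta$. So
\eqref{eq-omega} defines functions $\omega_\alpha$ and
$\omega^\sd_\theta$.
\end{notation}

\subsection{Algebraic structures}

The cohomology of $\calM_\alpha$ or $\calM^\sd_\theta$ is the ring of
polynomials on the Lie algebra of a maximal torus that are invariant
under its normalizer. Homology is the graded dual. Thus a homology class
also pairs, by Taylor expansion, with invariant rational functions that
are regular at $0$. Write $1_\alpha$ and $1^\sd_\theta$ for the classes
of a point.

\begin{definition}
For Chern roots $x$ on $\calM_\alpha$, let $x + z$ be the result of
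adding $z$ to each of them. Let $D$ be the transpose of
$g \mapsto \partial_z g (x + z) |_{z = 0}$. \emph{Joyce's Lie algebra}
\cite[\S2]{GJT} is
\[
    \frL = \bigoplus_{\alpha \in C (Q)} H_* (\calM^\pl_\alpha), \qquad
    H_* (\calM^\pl_\alpha) = H_* (\calM_\alpha) / \operatorname{im} D .
\]
For $A \in H_* (\calM_\alpha)$, $B \in H_* (\calM_\beta)$ and
$M \in H_* (\calM^\sd_\theta)$, its bracket and Bu's operation $\heart$
are given by
\begin{align}
    \label{eq-bracket}
    \langle [A, B], g \rangle & = \res_{z = 0} \Bigl\langle A \otimes B,
    \frac{(g \, \omega_{\alpha + \beta}) (x + z, x')}
        {\omega_\alpha (x) \, \omega_\beta (x')} \Bigr\rangle , \\
    \label{eq-heart}
    \langle A \heart M, g \rangle & =
    \res_{z = 0} \Bigl\langle A \otimes M,
    \frac{(g \, \omega^\sd_{\bar\alpha + \theta}) (x + z, x')}
        {\omega_\alpha (x) \, \omega^\sd_\theta (x')} \Bigr\rangle .
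\end{align}
After cancellation, both fractions are regular at $x = x' = 0$ for
$z \neq 0$. Since a derivative has no residue, $A \heart M$ depends only
on the class of $A$ in $\frL$. Iterated products with $\heart$ are
evaluated from the right.
\end{definition}

\begin{remark}
These are the residues of the vertex operators in
\cite[\S\S5.2--5.3, Construction~7.5]{BuII}, written in Chern roots. To
compare, pull the tangent complex back along the direct sum map, and let
$\bbT_k$ be its part of weight $k$ under scaling the first argument.
Bu's classes $\Theta$, $\dot\Theta$, $\ddot\Theta$ are
$-\bbT_k - \bbT_{-k}^\vee$, with $k = 1, 1, 2$ respectively. His signs
$\varepsilon, \varepsilon^\sd$ undo the effect of dualizing $\bbT_{-k}$
on Euler classes, and $\upe^{z D}$ is the transpose of
$x \mapsto x + z$.
\end{remark}

\subsection{Enumerative invariants}

\begin{notation}
\label{ntn-factor}
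In a completed $\bbN^{Q_0}$-graded associative $\bbQ$-algebra, every
series $Z = 1 + \sum_{\alpha \in C (Q)} Z_\alpha$ has a unique
\emph{$\tau$-factorization}
\begin{equation}
    \label{eq-factor}
    Z = \prod_{c}
    \exp \Bigl( \sum_{\tau (\alpha) = c} \epsilon_\alpha \Bigr) ,
\end{equation}
where $\epsilon_\alpha$ has degree $\alpha$, and $c$ decreases from left
to right. Indeed, the equation in degree $\alpha$ determines
$\epsilon_\alpha$ from lower terms. Grouping the factors by the sign of
$c$, we write $Z = Z^\tau_+ Z^\tau_0 Z^\tau_-$. Let $\delta_\alpha$ be
the part of degree $\alpha$ of the factor with $c = \tau (\alpha)$.
\end{notation}

\begin{definition}
\label{def-joyce}
\emph{Joyce's invariants} $I_\alpha (\tau) \in H_* (\calM^\pl_\alpha)$
are determined by two properties \cite[\S4.2 and \S5]{GJT}. First,
$I_{e_i} (\mu) = 1_{e_i}$, and $I_\alpha (\mu) = 0$ for all other
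$\alpha$. Second, the product \eqref{eq-factor} with
$\epsilon_\alpha = I_\alpha (\tau)$, taken in the completed enveloping
algebra of $\frL$, is independent of $\tau$.
\end{definition}

We next recall Bu's coefficients from \cite{BuI} and
\cite[\S\S5.1--5.2]{BuDT}, in the form of generating series. For a
non-empty tuple $\balpha = (\alpha_1, \dotsc, \alpha_r)$, write
$\epsilon_{\balpha} = [ \dotso [\epsilon_{\alpha_1},
\epsilon_{\alpha_2}], \dotsc, \epsilon_{\alpha_r}]$, and similarly
$I_{\balpha} (\tau)$.

\begin{definition}
Let $\tau, \tilde\tau$ be self-dual stability conditions. Take the
$\epsilon_\alpha$ to be free non-commuting variables, with the
anti-involution $\epsilon_\alpha^\vee = \epsilon_{\alpha^\vee}$, and
define $Z$ by \eqref{eq-factor}. With $\tau (\alpha_{r+1})$ read as $0$,
put
\begin{align}
    \label{eq-s}
    S^\sd (\alpha_1, \dotsc, \alpha_r) & = \prod_{j = 1}^r \bigl(
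        \mathbf{1}_{\tau (\alpha_j) > \tau (\alpha_{j+1})} -
        \mathbf{1}_{\tilde\tau (\alpha_1 + \cdots + \alpha_j) > 0}
    \bigr) , \\
    \label{eq-u}
    U^\sd & = (Z^{\tilde\tau}_0)^{-1/2}
    \Bigl( \sum_{r \geq 0} \sum_{\alpha_1, \dotsc, \alpha_r}
        S^\sd (\alpha_1, \dotsc, \alpha_r) \,
        \delta_{\alpha_1} \cdots \delta_{\alpha_r} \Bigr)
    (Z^\tau_0)^{1/2} .
\end{align}
The coefficients of $U^\sd$ in the $\epsilon_\alpha$ are Bu's numbers
$U^\sd (\cdots; \tau, \tilde\tau)$. The numbers $\tilde{U}^\sd$ are any
rational numbers with
\begin{equation}
    \label{eq-u-tilde}
    U^\sd = \sum_{k \geq 0} \sum_{\balpha_1, \dotsc, \balpha_k}
    \tilde{U}^\sd (\balpha_1; \dotsc; \balpha_k; \tau, \tilde\tau) \,
    (\epsilon_{\balpha_1} - \epsilon_{\balpha_1}^\vee) \cdots
    (\epsilon_{\balpha_k} - \epsilon_{\balpha_k}^\vee) .
\end{equation}
They exist by Remark~\ref{rmk-exist} below, and the choice will not
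matter.
\end{definition}

\begin{theorem}
\label{thm-main}
Let $Q$ be a self-dual quiver without oriented cycles. There are classes
$\invsd{\theta}{\tau} \in H_{2 d_\theta} (\calM^\sd_\theta)$, for all
$\theta \in C^\sd (Q)$ and all self-dual stability conditions $\tau$,
with the following properties.
\begin{enumerate}
    \item \label{itm-fund}
    If every $\tau$-semistable self-dual representation of class
    $\theta$ is $\tau$-stable, then $\Msd{\theta}{\tau}$ is a smooth
    proper Deligne--Mumford stack, and
    \[
        \invsd{\theta}{\tau} =
        \iota_* [\Msd{\theta}{\tau}]_{\mathrm{fund}} \, .
    \]
    \item \label{itm-wcf}
    For all $\tau, \tilde\tau$ and $\theta$,
    \begin{multline*}
        \invsd{\theta}{\tilde\tau} = \sum
        \tilde{U}^\sd (\balpha_1; \dotsc; \balpha_k; \tau, \tilde\tau)
        \cdot {} \\
        I_{\balpha_1} (\tau) \heart \cdots \heart
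        I_{\balpha_k} (\tau) \heart \invsd{\theta'}{\tau} \, .
    \end{multline*}
    The sum is over $k \geq 0$, tuples $\balpha_1, \dotsc, \balpha_k$
    and $\theta' \in C^\sd (Q)$ with $\theta = \bar\alpha + \theta'$,
    where $\alpha$ is the sum of all entries of the tuples.
\end{enumerate}
These classes are unique, even if \ref{itm-fund} is imposed only for
tame classes.
\end{theorem}

\begin{remark}
A class $\theta$ is \emph{tame} \cite[Definitions~7.11--7.12]{BuII} if
the hypothesis of \ref{itm-fund} holds both for $\theta$ and for the
class $(1, \dotsc, 1)$ of an auxiliary self-dual quiver
$\tilde{Q}_\theta$. We only need to know that $\tilde{Q}_\theta$ has
$\theta_i$ vertices over each vertex $i$, that its arrows and involution
lie over those of $Q$, and that its stability condition is pulled back
from $Q$. Bu's theorem is Theorem~\ref{thm-main} with \ref{itm-fund}
restricted to tame classes.
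\end{remark}

\section{Proof of Theorem~\ref*{thm-main}}
\label{sect-proof}

\subsection{Factorization in the free algebra}

\begin{definition}
Let $\bbA$ be the completed free associative $\bbQ$-algebra on letters
$y_i$ of degree $e_i$, for $i \in Q_0$, with the anti-involution
$y_i^\vee = y_{i^\vee}$. Let $\pi$ be the homomorphism from the free Lie
algebra to $\frL$ with $\pi (y_i) = 1_{e_i}$, applied to Lie series
degree by degree. From now on, put
\[
    Z = \prod_c \exp \Bigl( \sum_{\mu (i) = c} y_i \Bigr) , \qquad
    h_\tau = Z^\tau_+ \, (Z^\tau_0)^{1/2} ,
\]
with $c$ decreasing. Write $\epsilon_\alpha (\tau)$ for the terms in the
$\tau$-factorization of $Z$.
\end{definition}

\begin{lemma}
\label{lem-free}
Let $\tau, \tilde\tau$ be self-dual stability conditions.
\begin{enumerate}
    \item \label{itm-lie}
    Each $\epsilon_\alpha (\tau)$ is a Lie element, with
    $\epsilon_\alpha (\tau)^\vee = \epsilon_{\alpha^\vee} (\tau)$ and
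    $\pi (\epsilon_\alpha (\tau)) = I_\alpha (\tau)$.
    \item \label{itm-exp}
    We have $h_{\tilde\tau}^{-1} h_\tau = \exp (\ell - \ell^\vee)$ for
    a Lie series $\ell$.
    \item \label{itm-u}
    Substituting $\epsilon_\alpha (\tau)$ for $\epsilon_\alpha$ in
    $U^\sd$ gives $h_{\tilde\tau}^{-1} h_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{itm-lie}, the first claim follows from the
Baker--Campbell--Hausdorff formula by induction on the degree. The other
two follow from uniqueness of the factorization, since $Z^\vee = Z$, and
since the extension of $\pi$ to enveloping algebras sends $Z$ to the
product in Definition~\ref{def-joyce}.

For \ref{itm-exp}, part \ref{itm-lie} gives
$h_\tau h_\tau^\vee = Z = h_{\tilde\tau} h_{\tilde\tau}^\vee$. So
$\xi = h_{\tilde\tau}^{-1} h_\tau$ satisfies $\xi^\vee = \xi^{-1}$. As
$\log \xi$ is a Lie series, we may take $\ell = \frac12 \log \xi$.

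For \ref{itm-u}, put $Y = (Z^{\tilde\tau}_+)^{-1}$. All terms of $Y - 1$
have positive $\tilde\tau$-slope, while no term of
$Y Z = Z^{\tilde\tau}_0 Z^{\tilde\tau}_-$ does. Hence $Y - 1$ is the
part of $-Y (Z - 1)$ of positive $\tilde\tau$-slope. Iterating, as
in~\cite{Reineke}, gives
\[
    Y = \sum_{k \geq 0} (-1)^k
    \sum_{\tilde\tau (\beta_1 + \cdots + \beta_j) > 0
        \text{ for } 1 \leq j \leq k}
    Z_{\beta_1} \cdots Z_{\beta_k} \, .
\]
Now multiply out \eqref{eq-s}, and cut
$\delta_{\alpha_1} \cdots \delta_{\alpha_r}$ after each position where
the second summand is chosen. Within each piece, the $\tau$-slopes
strictly decrease. The pieces of degree $\beta$ ending at a cut sum to
$Z_\beta$. The possibly empty piece after the last cut has positive
slopes, and sums to $Z^\tau_+$. So the middle factor of \eqref{eq-u} is
$Y Z^\tau_+$, which proves \ref{itm-u}.
\end{proof}

\begin{remark}
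\label{rmk-exist}
The proofs of \ref{itm-exp} and \ref{itm-u} also apply when the
$\epsilon_\alpha$ are free variables. Thus
$U^\sd = \exp (\ell - \ell^\vee)$, which has the form
\eqref{eq-u-tilde}, because left-normed brackets span a free Lie
algebra.
\end{remark}

\subsection{Constant terms and residues}

Fix $\theta \in C^\sd (Q)$. We use Situation~\ref{sit-git}, with
$V = V^\sd_\theta$ and $G$ the identity component of $G^\sd_\theta$.
Write $d = d_\theta$ and $n = \dim T$, and let $N$ be the normalizer of
$T$ in $G^\sd_\theta$. Note that $\omega = \omega^\sd_\theta$ is
homogeneous of degree $-d - n$. Let $\rho$ be the primitive class with
$\rho_i \equiv \theta_i \pmod 2$ for all $i = i^\vee$.

\begin{definition}
A word $y_{i_1} \cdots y_{i_n}$ has \emph{type $\theta$} if
$\theta = \bar{e}_{i_1} + \cdots + \bar{e}_{i_n} + \rho$. Such a word
determines coordinates $t_1, \dotsc, t_n$ on $T$, uniquely up to $N$, as
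follows. The underlying space of a self-dual representation is to be the
sum of a trivial part of class $\rho$ and, for each $a$, a line of
weight $t_a$ at $i_a$ and a line of weight $t_a^{-1}$ at $i_a^\vee$.
Permuting the letters permutes the coordinates, and dualizing a letter
inverts its coordinate.

The weights of $V$ have the form $t_a^{\pm1} t_b^{\pm1}$, $t_a^{\pm1}$
or $t_a^{\pm2}$. So the poles of $\Omega$ lie on the divisors
\begin{equation}
    \label{eq-poles}
    t_a = t_b^{\pm 1} \quad (a \neq b), \qquad t_a = \pm 1 .
\end{equation}
For an $N$-invariant Laurent polynomial $F$, define
\[
    \Phi (y_{i_1} \cdots y_{i_n}, F) =
    \text{the average of $F \Omega$ over a torus }
    |t_1| > \cdots > |t_n| > 1 .
\]
This is the constant term of $F \Omega$, with the denominators expanded
in powers of $t_2 / t_1, \dotsc, t_n / t_{n-1}, 1 / t_n$. Set $\Phi = 0$
on words not of type $\theta$. Only finitely many words have type
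$\theta$, so $\Phi (-, F)$ extends linearly to $\bbA$.
\end{definition}

\begin{definition}
For $f \in H^{2d} (\calM^\sd_\theta)$, put
\[
    \hat{f} (t) = f \Bigl( \frac{t_1 - t_1^{-1}}{2}, \dotsc,
        \frac{t_n - t_n^{-1}}{2} \Bigr)
    \prod_{a = 1}^n
    \Bigl( \frac{t_a + 2 + t_a^{-1}}{4} \Bigr)^{\dim V + 1} .
\]
This formula is compatible with permuting and inverting coordinates, so
$\hat{f}$ is $N$-invariant and independent of the word. It has the
following two properties:
\begin{equation}
    \label{eq-hat}
    \begin{gathered}
        \hat{f} (\upe^x) = f (x) + \text{terms of degree} > d , \\
        \hat{f} \text{ vanishes to order} > \dim V
        \text{ at every $s \in T$ of order $2$.}
    \end{gathered}
\end{equation}
\end{definition}

\begin{proposition}
\label{prop-res}
Let $\ell_1, \dotsc, \ell_k \in \bbA$ be Lie series, and let $M$ be the
component of
$\pi (\ell_1) \heart \cdots \heart \pi (\ell_k) \heart 1^\sd_\rho$ in
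$H_* (\calM^\sd_\theta)$. Then $M$ has degree $2d$. For every
$f \in H^{2d} (\calM^\sd_\theta)$ and every character
$L \colon G^\sd_\theta \to \bbC^*$, we have
\begin{equation}
    \label{eq-res}
    \Phi \bigl( (\ell_1 - \ell_1^\vee) \cdots (\ell_k - \ell_k^\vee), \,
    \hat{f} L \bigr) = \langle M, f \rangle .
\end{equation}
\end{proposition}

\begin{proof}
By multilinearity, we may assume that a word $y_{i_1} \cdots y_{i_n}$ of
type $\theta$ is cut into $k$ consecutive blocks, and that
$\ell_j = [ \dotso [y_{i_p}, y_{i_{p+1}}], \dotsc, y_{i_q}]$, where
$p, \dotsc, q$ is the $j$-th block. Use the coordinates of this word,
and put
\[
    \Res_j = \res_{x_q = 0} \, \res_{x_{q-1} = x_q} \cdots
        \res_{x_p = x_{p+1}} , \qquad
    \Res = \Res_1 \circ \cdots \circ \Res_k .
\]
Each residue is taken in the first variable named, with the others
generic, and raises the degree of a homogeneous function by one. So when
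$\Res$ is applied to a power series divided by a product of linear
forms, only the part of degree $-n$ contributes. We show that both sides
of \eqref{eq-res} equal $\Res (f \omega)$.

\emph{The right-hand side.}
If $\ell_j$ has degree $\alpha$, then $\pi (\ell_j)$ has a
representative $A \in H_* (\calM_\alpha)$ with
\[
    \langle A, g (x + z) \rangle = \bigl(
        \res_{x_{q-1} = x_q} \cdots \res_{x_p = x_{p+1}}
        g \, \omega_\alpha \bigr) \big|_{x_q = z}
\]
for all invariant rational $g$ regular at $(z, \dotsc, z)$. This is
clear for a single letter. It passes from $A$ to $[A, 1_{e_i}]$ by
\eqref{eq-bracket}, since the functions $\omega_\alpha$ are invariant
under translation. Now apply \eqref{eq-heart} for $j = k, \dotsc, 1$,
starting from $\omega^\sd_\rho = 1$. The denominator in \eqref{eq-heart}
cancels at each step, and we obtain
$\langle M, g \rangle = \Res (g \omega)$ for all invariant $g$ regular
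at $0$. As $\omega$ has degree $-d - n$, the class $M$ has degree $2d$.

\emph{The left-hand side.}
Every word occurring in the product arises from
$y_{i_1} \cdots y_{i_n}$ by permuting and dualizing letters. So the
left-hand side is a signed sum of averages of the single function
$\varphi = \hat{f} L \Omega$, over tori with different orderings of the
numbers $|t_a|^{\pm 1}$.

Let $p, \dotsc, q$ be the last block. If $p < q$, the innermost
commutator $[y_{i_p}, y_{i_{p+1}}]$ groups the terms into pairs. Each
pair is an average with $|t_p|$ just above $|t_{p+1}|$, minus the same
average with $|t_p|$ just below $|t_{p+1}|$. This also holds for the
terms from $\ell_k^\vee$, since duality both reverses words and inverts
coordinates. By \eqref{eq-poles}, the only pole between these two
circles is $t_p = t_{p+1}$. So the pair gives the average of
$\res_{t_p = t_{p+1}} \varphi \, dt_p / t_p$ over the other variables.
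This function again has its poles on \eqref{eq-poles}, and the remaining
signed sum is the one for the bracket with $y_{i_p}$ deleted.

Continue until only $t_q$ is left in this block. The last factor is then
$y_{i_q} - y_{i_q}^\vee$, which compares $|t_q|$ just above $1$ with
$|t_q|$ just below $1$. It gives the sum of the residues at
$t_q = \pm 1$, whose poles again lie on \eqref{eq-poles}. Treat the
other blocks in the same way, from right to left. Substituting
$t = s \upe^x$, we find that the left-hand side equals
\[
    \sum_s \Res \varphi (s \upe^x) ,
\]
summed over those $s \in \{ \pm 1 \}^n$ that are constant on each block.

For $s \neq 1$, by \eqref{eq-hat}, $\varphi (s \upe^x)$ is a power
series of order greater than $\dim V$, divided by at most $\dim V$
linear forms. It has no part of degree $-n$. For $s = 1$, it equals
$f \omega$ plus terms of degree greater than $-n$. So the sum is
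$\Res (f \omega)$.
\end{proof}

\subsection{Defining invariants}

\begin{definition}
For each $\theta$, define a linear map
$P_\theta \colon \bbA \to H_{2d} (\calM^\sd_\theta)$ by
$\langle P_\theta (\xi), f \rangle = 2^{-|\rho|} \, \Phi (\xi, \hat{f})$,
and write $P = (P_\theta)_{\theta \in C^\sd (Q)}$. Put
\begin{equation}
    \label{eq-def-inv}
    \invsd{\theta}{\tau} = P_\theta (h_\tau^{-1} h_\mu) .
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm-main}~\ref{itm-wcf}]
Proposition~\ref{prop-res}, with $L = 1$, gives
\[
    P \bigl( (\ell_1 - \ell_1^\vee) \cdots (\ell_k - \ell_k^\vee) \bigr)
    = \pi (\ell_1) \heart \cdots \heart \pi (\ell_k) \heart
    \sum_{\rho \text{ primitive}} 2^{-|\rho|} \, 1^\sd_\rho \, .
\]
Hence $P ((\ell - \ell^\vee) \, \xi) = \pi (\ell) \heart P (\xi)$
whenever $\ell$ is a Lie series and $\xi$ is a convergent linear
combination of such products. By Lemma~\ref{lem-free}~\ref{itm-exp},
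$h_\tau^{-1} h_\mu$ is such a combination. Apply $P$ to
\[
    h_{\tilde\tau}^{-1} h_\mu =
    (h_{\tilde\tau}^{-1} h_\tau) \, (h_\tau^{-1} h_\mu) ,
\]
expanding the first factor by Lemma~\ref{lem-free}~\ref{itm-u} and
\eqref{eq-u-tilde}. By Lemma~\ref{lem-free}~\ref{itm-lie}, the result is
the wall-crossing formula.
\end{proof}

\begin{proof}[Proof of uniqueness]
The wall-crossing formula determines all the classes from those for
$\mu$. These vanish when $d_\theta < 0$, so it suffices to show that
every $\theta$ with $d_\theta \geq 0$ is tame for $\mu$.

Suppose first that $\mu$ is not identically zero on the support of
$\theta$, and choose $i$ in the support with $\mu (i) > 0$ maximal. Any
line at $i$, or at a vertex of $\tilde{Q}_\theta$ over $i$, is an
isotropic subrepresentation of positive slope. So neither quiver has
semistable objects in the relevant class, and $\theta$ is tame.

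Otherwise the support has no arrows, and $d_\theta = -\dim G^\sd_\theta$.
Then $d_\theta \geq 0$ forces $\theta$ to be primitive. There are no
non-zero isotropic subrepresentations for either quiver, so $\theta$ is
again tame.
\end{proof}

\subsection{Fundamental classes}

Fix $\theta$ and $\tau$ as in Theorem~\ref{thm-main}~\ref{itm-fund}. We
first express stability by a character, as in King~\cite{King} and
Young~\cite{Young}.

\begin{lemma}
\label{lem-sigma}
There is a homomorphism $\sigma \colon \bbZ^{Q_0} \to \bbZ$ with
$\sigma (\alpha^\vee) = -\sigma (\alpha)$, such that $\sigma (\alpha)$
has the same sign as $\tau (\alpha)$ for all $0 < \alpha \leq \theta$.
\end{lemma}

\begin{proof}
Consider the finitely many $0 < \alpha \leq \theta$ with
$\tau (\alpha) \geq 0$. We seek an integral linear form $\psi$ with
$\psi (\alpha - \alpha^\vee) \geq 0$ for all of them, strictly when
$\tau (\alpha) > 0$. If there is none, Farkas' lemma gives a relation
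$\sum c_\alpha (\alpha - \alpha^\vee) = 0$ with $c_\alpha \in \bbN$, and
with $c_\alpha > 0$ for some $\alpha$ of positive slope. Then
$\beta = \sum c_\alpha \alpha$ has $\tau (\beta) > 0$ and
$\beta = \beta^\vee$, which is impossible. Take
$\sigma (\alpha) = \psi (\alpha - \alpha^\vee)$.
\end{proof}

Define a character of $G^\sd_\theta$ by
$L (g) = \prod_{\mu (i) > 0} (\det g_i)^{-\sigma (e_i)}$. In the
coordinates of any word of type $\theta$, it is
\begin{equation}
    \label{eq-l}
    L = \prod_{a = 1}^n t_a^{-\sigma (e_{i_a})} .
\end{equation}
For a cocharacter $\lambda$ of $T$, write $V^\lambda$ for its fixed
subspace and $G^\lambda$ for its centralizer in $G$. This pair is again
as in Situation~\ref{sit-git}, and we write $W^\lambda$ and
$\Omega^\lambda$ for its Weyl group and its function \eqref{eq-omega}.

\begin{lemma}
\label{lem-git}
With semistability defined by $L$, the following hold.
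\begin{enumerate}
    \item \label{itm-ss}
    $V^\sst$ is the $\tau$-semistable locus, and the hypothesis of
    Theorem~\ref{thm-git} is satisfied.
    \item \label{itm-stab}
    If $s \in T$ fixes a point of $V^\sst$, then $s^2 = 1$.
    \item \label{itm-levi}
    If $\lambda$ is non-trivial, then no point of $V^\lambda$ is
    semistable for $G^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{itm-ss}, a cocharacter $\lambda$ of $G$ grades the underlying
space of $E \in V$ as $\bigoplus_p E^p$, with $E^{-p}$ dual to $E^p$.
The limit exists exactly when all $E^{\geq p}$ are subrepresentations.
These are isotropic for $p \geq 1$, and
\[
    \langle L, \lambda \rangle = -\sum_{p \geq 1} \sigma (E^{\geq p}) .
\]
If $\lambda$ is non-trivial, then $E^{\geq 1} \neq 0$. Conversely, let
$E'$ be an isotropic subrepresentation. An isotropic complement to the
subrepresentation $E'^\perp$ gives such a grading, with weights
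$1, 0, -1$ and $E^1 = E'$. So \ref{itm-ss} follows from
Lemma~\ref{lem-sigma} and the assumption on $\theta$.

For \ref{itm-stab}, suppose that $s$ fixes a stable $E$ and has an
eigenvalue $c \neq \pm 1$. The eigenspaces of $c$ and $c^{-1}$ are
non-zero isotropic subrepresentations of dual classes. They cannot both
have negative slope, a contradiction.

For \ref{itm-levi}, let $E \in V^\lambda$. By \ref{itm-stab}, it has an
isotropic subrepresentation $E'$ of positive slope. Replacing $E'$ by
$\lim_{z \to 0} \lambda (z) E'$ in the Grassmannian, we may assume that
$\lambda$ preserves it. Choose the isotropic complement to $E'^\perp$ to
be preserved by $\lambda$ as well. The resulting cocharacter lies in
$G^\lambda$ and destabilizes $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}~\ref{itm-fund}]
The stack $\calX = [V^\sst / G]$ is a finite \'etale cover of
$\Msd{\theta}{\tau}$, of degree $|G^\sd_\theta / G|$. Both are smooth,
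proper and Deligne--Mumford, by Theorem~\ref{thm-git} and
Lemma~\ref{lem-git}~\ref{itm-ss}.

Fix $f \in H^{2d} (\calM^\sd_\theta)$, and write
$\Phi_m (\xi) = \Phi (\xi, \hat{f} L^m)$. The right-hand side of
\eqref{eq-res} does not depend on the character. So by
Lemma~\ref{lem-free}~\ref{itm-exp},
\begin{equation}
    \label{eq-any-m}
    \langle \invsd{\theta}{\tau}, f \rangle =
    2^{-|\rho|} \, \Phi_m (h_\tau^{-1} h_\mu)
    \qquad \text{for every } m .
\end{equation}
We evaluate this for $m \gg 0$. As only finitely many words have type
$\theta$, we may do so one word at a time.

\medskip
\emph{Step 1. Words with an initial segment of positive slope.}
Let $J \subset \bbA$ be the closed span of words having a non-empty
initial segment of positive $\tau$-slope. Take such a word of type
$\theta$, with such a segment of length $j$. In the expansion of
$\hat{f} \Omega$, the total degree in $t_1, \dotsc, t_j$ is bounded
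above. By \eqref{eq-l}, the degree of $L$ in these variables is
negative. Hence $\Phi_m (J) = 0$ for $m \gg 0$.

Let $\bbA^\circ$ be the closed span of $1$ and the words of $\tau$-slope
$0$. This is a subalgebra, and $\bbA^\circ J \bbA \subset J$. Since
$Z^\tau_+ \equiv 1$ modulo $J$, we have $Z \equiv Z^\tau_0 Z^\tau_-$.
Taking components in $\bbA^\circ$ gives
$1 + \sum_{\tau (\alpha) = 0} Z_\alpha \equiv Z^\tau_0$. As
$J \cap \bbA^\circ$ is a two-sided ideal of $\bbA^\circ$, it follows
that
\[
    h_\tau^{-1} h_\mu = (Z^\tau_0)^{-1/2} (Z^\tau_+)^{-1} h_\mu \equiv
    \Bigl( 1 + \sum_{\tau (\alpha) = 0} Z_\alpha \Bigr)^{-1/2} h_\mu
    \pmod{J} .
\]
So modulo $J$, the difference $h_\tau^{-1} h_\mu - h_\mu$ is a
combination of words
\begin{equation}
    \label{eq-words}
    B_1 \cdots B_k B_0 , \qquad k \geq 1 ,
\end{equation}
where $B_1, \dotsc, B_k$ are non-empty words of $\tau$-slope $0$
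occurring in $Z$, and $B_0$ occurs in $h_\mu$. The function $\mu$ weakly
decreases along each $B_j$, and is non-negative on the letters of $B_0$.

\medskip
\emph{Step 2. The words \eqref{eq-words} contribute zero.}
Take such a word of type $\theta$. Let $\lambda$ have weight $k + 1 - j$
on the coordinates of $B_j$ for $j \geq 1$, and weight $0$ on those of
$B_0$. It is non-trivial, and $\langle L, \lambda \rangle = 0$ by
\eqref{eq-l}. On the torus defining $\Phi$, each weight $w$ of $V$
satisfies
\begin{equation}
    \label{eq-chamber}
    |t^w| > 1 \quad \Longleftrightarrow \quad
    \langle w, \lambda \rangle \geq 0 .
\end{equation}
To see this, list the weights of the underlying space by decreasing
modulus, as $t_1, \dotsc, t_n, 1, t_n^{-1}, \dotsc, t_1^{-1}$. Along
this list $\lambda$ weakly decreases, and so does $\mu$ on each stretch
where $\lambda$ is constant. Now $t^w$ is a weight at the target of an
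arrow divided by a weight at its source, and $\mu$ is strictly larger at
the target. This gives \eqref{eq-chamber}.

The denominator of $\hat{f} \Omega / \Omega^\lambda$ consists of the
factors $1 - t^{-w}$ with $\langle w, \lambda \rangle \neq 0$. By
\eqref{eq-chamber}, each is expanded in powers of whichever of
$t^{\pm w}$ has negative $\lambda$-weight. So the part $F$ of
$\lambda$-weight zero in the expansion of
$\hat{f} \Omega / \Omega^\lambda$ is a Laurent polynomial. It is
$W^\lambda$-invariant and independent of $m$. Since $L$ and
$\Omega^\lambda$ have $\lambda$-weight zero, only $F$ contributes to the
constant term. Theorem~\ref{thm-weyl} applies to $V^\lambda$ by
\eqref{eq-chamber}, and gives
\[
    \Phi_m (B_1 \cdots B_k B_0) = |W^\lambda| \cdot
    \dim (\bbC [V^\lambda] \otimes F L^m)^{G^\lambda} .
\]
This vanishes for $m \gg 0$, by Theorem~\ref{thm-git} and
Lemma~\ref{lem-git}~\ref{itm-levi}.

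\medskip
\emph{Step 3. The contribution of $h_\mu$.}
For a word of type $\theta$ occurring in $h_\mu$, the argument for
\eqref{eq-chamber}, with $\lambda$ trivial, shows that $|t^w| > 1$ for
all $w$. So for $m \gg 0$, the value of $\Phi_m$ on this word is
\[
    |W| \cdot \dim (\bbC [V] \otimes \hat{f} L^m)^G
    = |W| \cdot \chi (\calX, \hat{f} L^m)
    = |W| \int_{\calX} f .
\]
Here we used Theorems~\ref{thm-weyl}--\ref{thm-rr} in turn, the last
together with \eqref{eq-hat} and Lemma~\ref{lem-git}~\ref{itm-stab}.

It remains to add up the coefficients of these words. If the letters are
allowed to commute, $h_\mu$ becomes
$\prod_{\mu (i) > 0} \upe^{y_i} \prod_{i = i^\vee} \upe^{y_i / 2}$.
Writing $n_i = \lfloor \theta_i / 2 \rfloor$, the sum of the
coefficients, multiplied by $2^{-|\rho|}$, is therefore
\[
    2^{-|\rho|} \prod_{\mu (i) > 0} \frac{1}{\theta_i !}
    \prod_{i = i^\vee} \frac{1}{2^{n_i} \, n_i !}
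    = \frac{1}{|N / T|} = \frac{1}{|W| \cdot |G^\sd_\theta / G|} \, .
\]
Indeed, $|N / T|$ is $r!$ for $\mathrm{GL} (r)$, it is $2^r r!$ for
$\mathrm{O} (2r)$ and $\mathrm{Sp} (2r)$, and it is $2^{r+1} r!$ for
$\mathrm{O} (2r + 1)$. Combining the three steps with \eqref{eq-any-m},
we obtain
\[
    \langle \invsd{\theta}{\tau}, f \rangle
    = \frac{1}{|G^\sd_\theta / G|} \int_{\calX} f
    = \int_{\Msd{\theta}{\tau}} f
\]
for every $f \in H^{2d} (\calM^\sd_\theta)$, as required.
\end{proof}

\end{document}
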